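\documentclass[12pt]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{def-prop}[theorem]{Definition-Proposition}
\newtheorem*{proposition*}{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ES}{\mathsf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
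\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\twoPic}{\textnormal{\textsc{2Pic}}}
\newcommand{\twp}{2\wp}
\newcommand{\Frac}{\mathsf{Frac}}
\newcommand{\Homsf}{\mathsf{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gh}{\mathfrak{h}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title{Length 3 Complexes and Picard 2-Stacks:\\ a Short Proof of the Triequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tatar's theorem that length 3 complexes of abelian sheaves, with fractions as morphisms, form a tricategory triequivalent to that of Picard 2-stacks. One cocycle computation shows that a free abelian group is also free as a Picard 2-groupoid, and the rest is formal. The published definition of the hom-bicategories needs two normalization conditions, without which the statement is false, and we supply them. The resulting generalization of Deligne's theorem holds exactly as published.
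\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a site $\ES$. Write $\rmD^{[-n,0]}(\ES)$ for the full subcategory of the derived category of abelian sheaves whose objects have no cohomology outside the degrees $-n,\dots,0$. For $n=1$, Deligne found a geometric description of it.

\begin{proposition*}[{\cite[Proposition 1.4.15]{Deligne}}]
Passing from a complex $A^{-1}\to A^0$ to its quotient stack identifies $\rmD^{[-1,0]}(\ES)$ with the category of Picard stacks and isomorphism classes of additive functors.
\end{proposition*}

The case $n=2$ is due to Tatar. Let $\twoPic(\ES)$ be the tricategory of Picard 2-stacks in the sense of Breen \cite[\S8]{Breen94}, and let $\twoPic^{\flat\flat}(\ES)$ be its homotopy category. A complex $A\colon A^{-2}\to A^{-1}\to A^0$ has an associated Picard 2-stack $\twp(A)$.

\begin{introthm}[{\cite[Corollary 6.5]{Tatar}}]\label{thm:I}
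The construction $\twp$ induces an equivalence of categories
\[\rmD^{[-2,0]}(\ES)\longrightarrow\twoPic^{\flat\flat}(\ES).\]
\end{introthm}

The main theorem of \cite{Tatar} also accounts for transformations and modifications. It concerns a tricategory $\rmT^{[-2,0]}(\ES)$ of length 3 complexes, in which the morphisms from $A$ to $B$ form a bigroupoid $\Frac(A,B)$ of fractions $A\xleftarrow{q}M\xrightarrow{p}B$.

\begin{introthm}[{\cite[Theorem 6.4]{Tatar}}]\label{thm:II}
The assignments $A\mapsto\twp(A)$ and $(q,M,p)\mapsto\twp(p)\circ\twp(q)^{-1}$ extend to a triequivalence
\[\rmT^{[-2,0]}(\ES)\longrightarrow\twoPic(\ES).\]
\end{introthm}

One correction is unavoidable. If $\Frac(A,B)$ is defined literally as in \cite[\S4.1]{Tatar}, then Theorem \ref{thm:II} fails, already for $A=B=0$ (Remark \ref{rem:false}). We add two normalization conditions, which hold for the fractions and 1-morphisms that Tatar's proof constructs, and we prove Theorem \ref{thm:II} with this definition. No restriction is placed on the site, the complexes or the Picard 2-stacks beyond those of \cite{Tatar}.

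Tatar's argument builds on Deligne's theorem and on the butterflies of \cite{AN}, and treats 2-functors, transformations and modifications one after another. It also constructs an additive 2-functor on a free abelian group word by word, along paths in permuto-associahedra, and defers the verification of the axioms to a thesis. We know of no other proof; the later papers \cite{BT14,BT18} quote this one.

Our proof uses none of these ingredients, and no result of \cite{Tatar}. It uses the basic language of $\infty$-categories, and has four steps.
\begin{enumerate}
\item A Picard 2-groupoid with free abelian $\pi_0=L$ splits over $L$, because the homology of $K(L,2)$ is free and lies in even degrees. This is the only computation with the axioms.
\item Since Picard 2-groupoids have limits, this existence statement implies its own uniqueness. Thus free abelian groups are free Picard 2-groupoids.
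\item Resolutions by free sheaves then identify Picard 2-stacks with objects of the derived category, for cells of all dimensions at once.
\item Normalized fractions compute the mapping spaces of the derived category.
\end{enumerate}

Several of the ideas are not ours. Reducing to free sheaves is Deligne's strategy, which Tatar also follows. The existence statement of the first step corresponds to \cite[Lemme 1.4.3]{Deligne} and \cite[Proposition 6.2]{Tatar}. Reading braided structures as Eilenberg--Mac Lane cocycles \cite{EM} is due to Joyal and Street \cite{JS} in dimension one, and to Breen \cite{Breen94,Breen98} in dimension two. Breen already remarks in \cite{Breen98} that the group classifying Picard 2-groupoids with $\pi_1=0$ vanishes, and Bertolin and Tatar \cite{BT18} list all the cocycle equations. The second step adapts a criterion for initial objects of Nguyen, Raptis and Schrade \cite[\S2]{NRS}. The fourth is in the spirit of butterflies and of Jardine's cocycle categories \cite{Jardine}.

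If Picard stacks are \emph{defined} as sheaves of truncated simplicial abelian groups, the comparison with complexes follows from the Dold--Kan correspondence; see Ribeiro \cite[Proposition 2.3]{Ribeiro} for $n=1$. This does not prove the theorems above, whose point is that Breen's finite list of axioms suffices. We work with that list throughout.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the language and states the general results that we quote. Section \ref{sec:picard} defines Picard 2-stacks and proves the universal property of free abelian sheaves. Section \ref{sec:derived} makes the comparison with the derived category. Section \ref{sec:frac} treats fractions, and Section \ref{sec:tri} deduces Theorems \ref{thm:I} and \ref{thm:II}. The cocycle computation is in the Appendix.

\section{Preliminaries}\label{sec:prelim}
The site $\ES$ is small and has fibered products. A \emph{length 3 complex} is a complex of abelian sheaves on $\ES$ that is zero outside the degrees $-2,-1,0$. For a set or a presheaf of sets $E$, we write $\Z[E]$ for the free abelian group or the free abelian sheaf on $E$.

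\subsection{2-Groupoids and 2-Stacks}
All 2-groupoids, 2-functors and transformations are allowed to be weak. As usual, the nerve identifies 2-groupoids with 2-truncated spaces \cite{Duskin}, and 2-stacks with sheaves of such spaces. Likewise we regard a tricategory with hom-bigroupoids as an $\infty$-category \cite{HTT} with 2-truncated mapping spaces, and conversely. Functors then correspond to trihomomorphisms.

Limits and colimits in an $\infty$-category are homotopy limits and colimits. The colimit of a simplicial object is called its \emph{realization}. Truncation and stackification preserve finite products. Hence realizations commute with finite products for 2-groupoids and for 2-stacks, as they do for spaces.

\subsection{The Derived Category}
Let $\cD$ be the derived $\infty$-category of abelian sheaves on $\ES$. We use the following standard facts \cite[\S1.3.5 and Proposition 1.3.4.25]{HA}.
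\begin{enumerate}[(D1)]
\item $\cD$ is the localization of the category of complexes at the quasi-isomorphisms. It is stable, its cofibers are the mapping cones, and its homotopy category is the usual derived category.
\item For a sheaf $L$ and a bounded below complex of injectives $J$, the space $\Map_\cD(L,J)$ is naturally the Dold--Kan space of $\tau^{\le0}\Hom(L,J)$.
\item Every simplicial object of $\cD$ comes from a simplicial object in the category of complexes, and its realization is the total complex.
\end{enumerate}
The full subcategories $\cD^{\le0}$, $\cD^{\ge0}$ and $\cD^{[-2,0]}$ are defined by the vanishing of cohomology. The last one has 2-truncated mapping spaces.

\subsection{Tricategories}\label{sec:transport}
A \emph{triequivalence} is a trihomomorphism that is a biequivalence on each hom-bicategory and is surjective on objects up to biequivalence. Tricategory structures can be transported in the following sense.

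\begin{proposition*}[{\cite[\S7.4]{Gurski}}]
Let $\mathfrak D$ be a tricategory. For $A,B$ in a family of its objects, suppose given bicategories $\mathfrak T(A,B)$ and biequivalences $\mathfrak T(A,B)\to\mathfrak D(A,B)$. Suppose also given composition and unit 2-functors for $\mathfrak T$ that correspond, up to equivalence, to those of $\mathfrak D$. Then these data extend to a tricategory $\mathfrak T$ and a trihomomorphism $\mathfrak T\to\mathfrak D$.
\end{proposition*}

\section{Picard 2-Stacks}\label{sec:picard}
\subsection{The Tricategory of Picard 2-Stacks}
We arrange the definition of \cite[\S8]{Breen94} and \cite[\S2.1]{Tatar} by dimension. The diagrams are drawn in \cite[\S1]{BT18}, and those involving the unit in \cite{GPS}. Let $\cX$ be an $\infty$-category with finite products and 2-truncated mapping spaces.

\begin{definition}\label{def:picard}
A \emph{Picard object} of $\cX$ is an object $\PP$ with the following items of levels $0$ to $3$.
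\begin{enumerate}
\item[(0)] A product $\otimes\colon\PP^2\to\PP$, written by juxtaposition, and a unit $I\colon\PP^0\to\PP$.
\item[(1)] Transformations $\ga\colon(XY)Z\to X(YZ)$, $\gl\colon IX\to X$, $\gr\colon XI\to X$ and $R_{X,Y}\colon XY\to YX$.
\item[(2)] A modification $\gp$ filling the pentagon; modifications $\gh_1,\gh_2$ filling the hexagons for $R_{X,YZ}$ and $R_{XY,Z}$; modifications $\mu,\lambda,\rho$ filling the unit triangles for $\ga_{X,I,Y}$, $\ga_{I,X,Y}$, $\ga_{X,Y,I}$; and modifications
\[S_{X,Y}\colon 1\Rightarrow R_{Y,X}R_{X,Y},\qquad S_X\colon1\Rightarrow R_{X,X}.\]
\item[(3)] The following axioms.
\begin{enumerate}[(i)]
\item Five axioms on $\gp,\gh_1,\gh_2$: the associahedron; the polytopes for $R_{X,YZW}$, $R_{XY,ZW}$ and $R_{XYZ,W}$; and the equality of the two fillings of the Yang--Baxter diagram.
\item Two unit axioms. One expresses $\gp_{X,I,Y,Z}$ through $\mu_{X,Y}$, $\mu_{X,YZ}$, $\lambda_{Y,Z}$. The other expresses $\gp_{X,Y,I,Z}$ through $\mu_{Y,Z}$, $\mu_{XY,Z}$, $\rho_{X,Y}$.
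\item Through the hexagons, $S_{X,YZ}$ is the composite of $S_{X,Y}$ and $S_{X,Z}$, and $S_{XY,Z}$ is the composite of $S_{X,Z}$ and $S_{Y,Z}$.
\item The whiskerings of $S_{X,Y}$ and $S_{Y,X}$ with $R_{X,Y}$ agree, and $S_{X,X}=S_X*S_X$.
\item $S_X$ is additive. Namely, the pentagon and hexagons identify $R_{XY,XY}$ with the composite of $R_{Y,X}$, $R_{X,X}\otimes R_{Y,Y}$ and $R_{X,Y}$, and $S_{XY}$ corresponds to the composite of $S_{Y,X}$ and $S_X\otimes S_Y$.
\end{enumerate}
\end{enumerate}
Finally, $\PP$ must be group-like, which means that $(\mathrm{pr}_1,\otimes)\colon\PP^2\to\PP^2$ is an equivalence.
\end{definition}

Outside the Appendix, only the shape of this list matters. Each item of level $k$ is a filling, by a disk $D^k$, of a sphere $S^{k-1}\to\Map(\PP^n,\PP)$ built from earlier items by products and composition. For $k=3$ the space of fillings is empty or contractible, so these items are indeed equations.

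This description also yields the morphisms. For a space $K$, let $\mathbf2[K]$ be the $\infty$-category with two objects $0,1$ whose non-identity morphisms form the space $\Map(0,1)=K$. Put $\cA_0=\cX$, and adjoin the items one at a time by the fibered products
\begin{equation}\label{eq:tower}
\cA_{j+1}=\cA_j\times_{\Fun(\mathbf2[S^{k-1}],\,\cX)}\Fun(\mathbf2[D^k],\cX).
\end{equation}
Here an object $\PP$ of $\cA_j$ is sent to the pair $(\PP^n,\PP)$, together with the sphere to be filled. Let $\Pic(\cX)$ be the full subcategory of group-like objects in the last $\cA_j$, and write $\Homsf$ for its mapping spaces.

By \eqref{eq:tower}, a morphism $F\colon\PP\to\QQ$ carries, for each item of level $k$, a $(k+1)$-cell of $\Map(\PP^n,\QQ)$ comparing that item in $\PP$ and in $\QQ$. So it carries equivalences $FX\otimes FY\to F(XY)$ and $I\to FI$, has one modification for each of $\ga,\gl,\gr,R$, and respects the items of level 2. This is an additive 2-functor. (The conditions for $\lambda$ and $\rho$ are often omitted, since (ii) determines these from $\gp$ and $\mu$.) In the same way, the 2- and 3-morphisms are the additive transformations and modifications; compare \cite[Chapter 2]{SP}.

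Taking for $\cX$ the 2-stacks, we obtain $\twoPic(\ES)$. Taking 2-groupoids, we obtain \emph{Picard 2-groupoids}. Taking sets or sheaves of sets, we obtain abelian groups or abelian sheaves.

\begin{lemma}\label{lem:formal}\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let $\cX$ consist of the 2-groupoids or of the 2-stacks. Then $\Pic(\cX)$ has limits and realizations. The forgetful functor to $\cX$ preserves them and detects equivalences.
\item For any small category $C$ we have $\Pic(\Fun(C,\cX))\simeq\Fun(C,\Pic(\cX))$.
\item Let $\cY\subset\cX$ be a full subcategory whose inclusion has a left adjoint $T$ preserving finite products. Then $T$ lifts to a left adjoint of $\Pic(\cY)\subset\Pic(\cX)$. This applies to stackification, to $\tau_{\le1}$ and to $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functor $\PP\mapsto\PP^n$ preserves limits and realizations. In a functor category, these are computed objectwise, and equivalences are detected objectwise. A fibered product of $\infty$-categories having (co)limits of a given shape, along functors preserving them, has such (co)limits, and the projections preserve them \cite[Lemma 5.4.5.5]{HTT}. So the claim holds for each $\cA_j$, by induction. Being group-like is stable under limits and realizations, because $\PP\mapsto\PP^2$ preserves them.

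(b) The functor $\Fun(C,-)$ preserves the fibered products \eqref{eq:tower}.

(c) A functor preserving finite products acts on \eqref{eq:tower}. By (b) with $C=\{0\to1\}$, so does a natural transformation between two such functors. Hence $T$ and the unit $\eta\colon\id\to T$ lift to $\Pic(\cX)$. The lifts of $T\eta$ and $\eta T$ are equivalences, since they are so in $\cX$. This characterizes a reflection \cite[Proposition 5.2.7.4]{HTT}.
\end{proof}

\subsection{The Picard 2-Stack of a Complex}
For a complex $A$ of abelian groups, let $\Pi(A)$ be the following 2-groupoid. Its objects are the 0-cocycles. A 1-morphism $x\to y$ is an $f\in A^{-1}$ with $df=y-x$. A 2-morphism $f\Rightarrow g$ is an $\alpha\in A^{-2}/dA^{-3}$ with $d\alpha=g-f$. Addition makes $\Pi(A)$ Picard, with identities for all constraints. Its underlying space is the 2-truncation of the Dold--Kan space of $\tau^{\le0}A$.

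For a complex $A$ of sheaves, let $\twp(A)$ be the stackification of $U\mapsto\Pi(A(U))$. This is the Picard 2-stack for which \cite[\S2.2]{Tatar} gives a model by torsors. Its homotopy sheaves are $H^0(A)$, $H^{-1}(A)$ and $H^{-2}(A)$. Therefore $\twp$ inverts quasi-isomorphisms, and by (D1) it defines a functor
\[\twp\colon\cD\longrightarrow\twoPic(\ES).\]
It sends a sheaf placed in degree $0$ to itself.

\begin{lemma}\label{lem:wp}\leavevmode
\begin{enumerate}[\upshape(a)]
\item The restriction of $\twp$ to $\cD^{\le0}$ preserves realizations.
\item Let $B\in\cD^{[-2,0]}$, and let $E$ be a coproduct of representable presheaves. Applying $\twp$ and restricting to $E$ gives an equivalence $\Map_\cD(\Z[E],B)\to\Map(E,\twp(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:formal}(a), we may work with underlying 2-stacks. By (D3), we may start from a simplicial object in complexes concentrated in degrees $\le0$. Its total complex involves only finite sums, so it is also the realization on sections over each $U$. Truncation and stackification preserve colimits. It therefore suffices that the Dold--Kan functor, from complexes of abelian groups in degrees $\le0$ to spaces, preserve realizations. This is the Eilenberg--Zilber theorem, by which the total complex corresponds to the diagonal of a bisimplicial group.

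(b) Both sides turn coproducts in $E$ into products, so we may take $E$ representable. Choose an injective resolution $B\to J$ in degrees $\ge-2$. By (D2),
\[\Pi(J(U))\simeq\Map_\cD(\Z[U],B).\]
If $U_\bullet$ is the \v Cech nerve of a covering of $U$, then $\Z[U_\bullet]$ is a resolution of $\Z[U]$. So this presheaf already satisfies descent, and $\twp(B)(U)\simeq\Map_\cD(\Z[U],B)$. This equivalence is natural in $B$, and for $B=\Z[U]$ it matches the identity with the tautological section. By the Yoneda lemma it is the map in the statement.
\end{proof}

\subsection{Free Abelian Sheaves}
The next proposition is proved in the Appendix, using only Definition \ref{def:picard} and Lemma \ref{lem:formal}.

\begin{proposition}\label{prop:split}
If $\PP$ is a Picard 2-groupoid and $\pi_0\PP$ is a free abelian group, then $\PP\to\pi_0\PP$ has an additive section.
\end{proposition}

It asserts no uniqueness, but uniqueness follows from it.

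\begin{proposition}\label{prop:free}
Restriction to $E$ is an equivalence
\[\Homsf(\Z[E],\PP)\longrightarrow\Map(E,\PP)\]
in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $E$ is a set and $\PP$ is a Picard 2-groupoid;
\item $E$ is a presheaf of sets and $\PP$ is a Picard 2-stack.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $L=\Z[E]$. Let $\cC$ be the $\infty$-category of Picard 2-groupoids $\PP$ equipped with a map $E\to\PP$. It has limits, by Lemma \ref{lem:formal}(a). The homotopy fibers of the restriction map are the spaces $\Map_\cC(L,\PP)$, so we must show that these are contractible.

They are nonempty. Indeed, the map $E\to\PP$ determines a homomorphism $L\to\pi_0\PP$, and $L\times_{\pi_0\PP}\PP$ has $\pi_0=L$. Proposition \ref{prop:split} then gives an additive 2-functor $L\to\PP$ with the prescribed values on $E$, up to equivalence.

Now let $\varphi\colon S^k\to\Map_\cC(L,\PP)$ be any map, with $k\ge0$. View it as a morphism $L\to\PP^{S^k}$ of $\cC$, where $\PP^{S^k}$ is the limit of the constant diagram on $S^k$. Pull back the diagonal $\PP\to\PP^{S^k}$ to obtain
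\[\QQ=L\times_{\PP^{S^k}}\PP .\]
By the previous paragraph, there is a morphism $L\to\QQ$ in $\cC$. The composite $L\to\QQ\to L$ is a homomorphism fixing the basis, so it is the identity. Thus $L\to\PP^{S^k}$ factors through the diagonal, which says that $\varphi$ is homotopic to a constant map. Hence $\Map_\cC(L,\PP)$ is contractible.

(b) By Lemma \ref{lem:formal}(b) and (c), the left side is the space of natural transformations from $U\mapsto\Z[E(U)]$ to $\PP$, viewed as presheaves of Picard 2-groupoids. This is the end of the spaces $\Homsf(\Z[E(U)],\PP(V))$. The right side is the end of the spaces $\Map(E(U),\PP(V))$. Now apply (a).
\end{proof}

\section{The Derived Category and Picard 2-Stacks}\label{sec:derived}

\begin{theorem}\label{thm:derived}
The functor $\twp\colon\cD^{[-2,0]}\to\twoPic(\ES)$ is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
\emph{Full faithfulness.} Fix $B\in\cD^{[-2,0]}$. We show that
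\begin{equation}\label{eq:ff}
\Map_\cD(A,B)\longrightarrow\Homsf(\twp(A),\twp(B))
\end{equation}
is an equivalence for every $A\in\cD^{\le0}$. Suppose first that $A=\Z[E]$, with $E$ a coproduct of representables. Then restriction to $E$ identifies both sides with $\Map(E,\twp(B))$, by Lemma \ref{lem:wp}(b) and Proposition \ref{prop:free}. A general $A$ has a left resolution by sheaves of this form. By Dold--Kan and (D3), it is the realization of a simplicial object whose terms have this form. By Lemma \ref{lem:wp}(a), both sides of \eqref{eq:ff} turn realizations into limits, and the claim follows.

\emph{Essential surjectivity.} We show by induction on $n\le2$ that every $n$-truncated Picard 2-stack $\PP$ lies in the essential image. For $n=0$ it is an abelian sheaf. Let $n>0$. Choose a coproduct $E$ of representables and a map $E\to\PP$ that is surjective on $\pi_0$ over every $U$. By Proposition \ref{prop:free}, it extends to an additive 2-functor $L=\Z[E]\to\PP$. Form its \v Cech nerve in $\twoPic(\ES)$:
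\[\QQ_k=L\times_\PP\dots\times_\PP L\qquad(k+1\text{ factors}).\]
A map of spaces that is surjective on $\pi_0$ exhibits its target as the realization of its \v Cech nerve. So $\PP$ is the realization of $\QQ_\bullet$ over every $U$, hence in 2-stacks, and hence in $\twoPic(\ES)$ by Lemma \ref{lem:formal}(a).

The fibers of $\QQ_k(U)$ over the set $L(U)^{k+1}$ are products of path spaces of $\PP(U)$. So $\QQ_k$ is $(n-1)$-truncated, and it lies in the essential image. By full faithfulness, $\QQ_\bullet\simeq\twp(A_\bullet)$ for a simplicial object $A_\bullet$ of $\cD^{[-2,0]}$. Let $A\in\cD^{\le0}$ be its realization. Lemma \ref{lem:wp}(a) gives $\PP\simeq\twp(A)\simeq\twp(\tau^{\ge-2}A)$.
\end{proof}

\section{Weak Morphisms of Complexes}\label{sec:frac}
It remains to describe $\cD^{[-2,0]}$ by fractions. From now on $A$ and $B$ are length 3 complexes, and fibered products of complexes are formed degreewise.

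\subsection{Definition of $\Frac(A,B)$}
\begin{definition}\label{def:frac}
An object of $\Frac(A,B)$, called a \emph{fraction}, is a diagram $A\xleftarrow{q}M\xrightarrow{p}B$ of length 3 complexes in which $q$ is a quasi-isomorphism and
\begin{enumerate}
\item[(N1)] $(q,p)\colon M\to A\times B$ is an epimorphism in negative degrees.
\end{enumerate}
A \emph{span} between two fractions is a diagram $M_1\leftarrow K\to M_2$ of quasi-isomorphisms of length 3 complexes over $A\times B$. A \emph{1-morphism} is a span such that
\begin{enumerate}
\item[(N2)] $K\to M_1\times_{A\times B}M_2$ is an isomorphism in negative degrees.
\end{enumerate}
A \emph{2-morphism}, or \emph{diamond}, is an isomorphism of complexes $K\to K'$ over $M_1\times_{A\times B}M_2$.
\end{definition}

\begin{remark}\label{rem:false}
This is the definition of \cite[\S4.1]{Tatar}, with (N1) and (N2) added. Theorem \ref{thm:II} is false if either condition is dropped, even over a point. Let $C$ be the acyclic complex $0\to\Z\xrightarrow{1}\Z$.

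Without (N2), the spans $0\leftarrow0\to0$ and $0\leftarrow C\to0$ are parallel, non-isomorphic 1-morphisms of $\Frac(0,0)$. But $\Homsf(0,0)$ is contractible.

Without (N1), consider the fractions $(\id,\Z,0)$ and $(\id,\Z,i)$ from $\Z$ to $C$, where $i$ is the inclusion of $C^0$. Their fibered product over $\Z\times C$ is zero, so no span connects them. But $\twp(C)\simeq0$.

The fractions built in \cite[Lemma 5.2]{Tatar} satisfy (N1), and the 1-morphisms built in \cite[Lemma 5.4]{Tatar} satisfy (N2). In degree $-2$ the maps in question are identities, and in degree $-1$ the conditions follow from the exact diagonals of the butterflies used there.
\end{remark}

We record one consequence of the definition. A quasi-isomorphism of length 3 complexes that is an epimorphism in negative degrees is also an epimorphism in degree $0$. Hence \emph{the map $q$ of a fraction, and both legs of a 1-morphism, are epimorphisms}. Fibered products along these maps are therefore homotopy fibered products.

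\subsection{$\Frac(A,B)$ is a Bigroupoid}
Condition (N2) is explained by the following lemma.

\begin{lemma}\label{lem:cover}
Let $W$ be a length 3 complex. Consider the category of length 3 complexes $K$ over $W$ for which $K\to W$ is an isomorphism in negative degrees. Its functor to $\cD_{/W}$ is fully faithful. The essential image contains every $Z\to W$ with $Z\in\cD^{[-2,0]}$ that is an isomorphism on $H^{-2}$ and a monomorphism on $H^{-1}$.
\end{lemma}

\begin{proof}
Let $V$ be the complex $W^{-2}\to W^{-1}$, shifted into degrees $-1,0$, so that $W$ is the cone of $d\colon V\to W^0$. Since $\cD$ is stable, taking cofibers is an equivalence $\cD_{V/}\to\cD_{/V[1]}$. It sends $W^0$ to $W$. So it identifies the $\infty$-category of factorizations $V\to Y\to W^0$ of $d$ with $\cD_{/W}$.

If $Y$ is a sheaf in degree $0$, then $\Map_\cD(V,Y)$ is the set $\Hom(H^0V,Y)$. Hence the factorizations with $Y$ a sheaf form the ordinary category of factorizations
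\[W^{-1}/dW^{-2}\longrightarrow Y\longrightarrow W^0 .\]
This is the category in the statement, with $K^0=Y$, and the cone of $V\to K^0$ is $K$. Full faithfulness follows.

Given $Z\to W$ as in the statement, the corresponding $Y$ lies in fiber sequences
\[V\to Y\to Z,\qquad\fib(Z\to W)\to Y\to W^0 .\]
The first gives $Y\in\cD^{\le0}$. The hypothesis says that $\fib(Z\to W)\in\cD^{\ge0}$, so the second gives $Y\in\cD^{\ge0}$. Thus $Y$ is a sheaf.
\end{proof}

Let $\cG(A,B)$ be the full subcategory of $(\cD^{[-2,0]})_{/A\times B}$ on those objects $(q,p)\colon M\to A\times B$ for which $q$ is an equivalence. We think of them as graphs of morphisms. The equivalences $M\to A$ form a contractible space, so $(q,p)\mapsto pq^{-1}$ is an equivalence
\begin{equation}\label{eq:graph}
\cG(A,B)\simeq\Map_\cD(A,B).
\end{equation}
In particular $\cG(A,B)$ is a 2-groupoid. Under \eqref{eq:graph}, composition of morphisms corresponds to the homotopy fibered product of graphs over the middle object.

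\begin{proposition}\label{prop:frac}
$\Frac(A,B)$ is a bigroupoid, and $(q,M,p)\mapsto pq^{-1}$ extends to a biequivalence $\Frac(A,B)\to\Map_\cD(A,B)$.
\end{proposition}

\begin{proof}
We compare $\Frac(A,B)$ with $\cG=\cG(A,B)$.

\emph{Objects.} Every morphism $A\to B$ of the derived category has the form $pq^{-1}$ for a diagram of complexes $A\leftarrow M\to B$. Replacing $M$ by $\tau^{\ge-2}\tau^{\le0}M$, we may assume that it is a length 3 complex. Put $N=A\times B$. For $i=-2,-1$, add to $M$ the acyclic complex $N^i\xrightarrow{1}N^i$ in degrees $i,i+1$, mapped to $N$ by $(1,d)$. Then (N1) holds. So every object of $\cG$ is equivalent to a fraction.

\emph{Hom-categories.} Let $M_1,M_2$ be fractions, and put $W=M_1\times_{A\times B}M_2$. By (N1), the cokernel of $M_1\oplus M_2\to A\times B$ is concentrated in degree $0$. So $W$ is the truncation $\tau^{\le0}$ of the homotopy fibered product, which is the fibered product in $\cD^{[-2,0]}$.

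All morphisms of $\cG$ are invertible, so $\Map_\cG(M_1,M_2)$ is equivalent to the $\infty$-category of diagrams $M_1\leftarrow Z\to M_2$ in $\cG$. This is the full subcategory of $\cD_{/W}$ on those $Z\to W$ for which the composite $Z\to M_1$ is an equivalence.

Such a map $Z\to W$ is a monomorphism on all cohomology sheaves. The functor $H^{-2}$ is left exact on length 3 complexes, and $H^{-2}M_2\to H^{-2}(A\times B)$ is a monomorphism. So $H^{-2}W\to H^{-2}M_1$ is a monomorphism, which forces $H^{-2}Z\to H^{-2}W$ to be an isomorphism. By Lemma \ref{lem:cover}, the 1-morphisms from $M_1$ to $M_2$ and their diamonds form a groupoid equivalent to $\Map_\cG(M_1,M_2)$.

\emph{Composition.} In particular, each span $K$ has a \emph{reduction}: a 1-morphism $\overline K$ with an equivalence $K\simeq\overline K$ in $\cD_{/W}$, unique up to a unique diamond. Explicitly, $\overline K^0$ is the sheaf $Y=H^0\fib(K\to V[1])$ of the last proof, that is, the pushout of
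\[K^0\longleftarrow K^{-1}\longrightarrow W^{-1}/dW^{-2}.\]
Define the composite of $M_1\leftarrow K_1\to M_2$ and $M_2\leftarrow K_2\to M_3$ to be the reduction of $K_1\times_{M_2}K_2$. This fibered product is a homotopy fibered product, so it represents the composite in $\cG$. Define the identity of $M$ to be the reduction of $M\xleftarrow{1}M\xrightarrow{1}M$.

The associativity and unit constraints of $\cG$ lift to unique diamonds, by full faithfulness on hom-categories. For the same reason these diamonds satisfy the axioms of a bicategory. We obtain a biequivalence $\Frac(A,B)\to\cG$, and so $\Frac(A,B)$ is a bigroupoid.
\end{proof}

\section{The Tricategory of Complexes}\label{sec:tri}
\subsection{Definition of $\rmT^{[-2,0]}(\ES)$}
We compose fractions by the formulas of \cite[\S6.1]{Tatar}, followed by reduction. The composite of $A\leftarrow M\to B$ and $B\leftarrow N\to C$ is
\[A\longleftarrow M\times_BN\longrightarrow C .\]
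Its left leg is a quasi-isomorphism, because $N\to B$ is an epimorphism and a quasi-isomorphism. It satisfies (N1): to lift a section $(a,c)$ of negative degree locally, lift $(a,0)$ to $M$ and $(0,c)$ to $N$. The composite of a 1-morphism $K$ of $\Frac(A,B)$ and a 1-morphism $K'$ of $\Frac(B,C)$ is the reduction of $K\times_BK'$. Diamonds compose by functoriality. The unit of $A$ is $(\id,A,\id)$, enlarged as in Proposition \ref{prop:frac} so that (N1) holds.

\begin{def-prop}\label{prop:tri}
The length 3 complexes, the bigroupoids $\Frac(A,B)$, and these compositions and units extend to a tricategory $\rmT^{[-2,0]}(\ES)$. The biequivalences of Proposition \ref{prop:frac} extend to a triequivalence $\rmT^{[-2,0]}(\ES)\to\cD^{[-2,0]}$.
\end{def-prop}

\begin{proof}
The maps $N\to B$ and $K'\to B$ are epimorphisms, so the fibered products above are homotopy fibered products. Our formulas therefore lift the composition of graphs
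\[\cG(A,B)\times\cG(B,C)\longrightarrow\cG(A,C)\]
on objects, 1-morphisms and 2-morphisms. Its constraints lift uniquely, since $\Frac(A,C)\to\cG(A,C)$ is fully faithful on hom-categories. Thus the formulas define a 2-functor, which corresponds under \eqref{eq:graph} to composition in $\cD$. The units correspond to the identities.

Transport of structure (Section \ref{sec:transport}) supplies the remaining constraints and the trihomomorphism. The latter is a biequivalence on hom-bicategories. By truncation, every object of $\cD^{[-2,0]}$ is equivalent to a length 3 complex.
\end{proof}

Note that Picard 2-stacks play no part in the construction of $\rmT^{[-2,0]}(\ES)$.

\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
There is a triequivalence $\twp\colon\rmT^{[-2,0]}(\ES)\to\twoPic(\ES)$ that sends a complex $A$ to $\twp(A)$ and a fraction $(q,M,p)$ to $\twp(p)\circ\twp(q)^{-1}$.
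\end{theorem}

\begin{proof}
Compose the triequivalence of Definition-Proposition \ref{prop:tri} with the equivalence of Theorem \ref{thm:derived}.
\end{proof}

\begin{corollary}
The functor $\twp$ induces an equivalence $\rmD^{[-2,0]}(\ES)\to\twoPic^{\flat\flat}(\ES)$.
\end{corollary}

\begin{proof}
Pass to homotopy categories in Theorem \ref{thm:derived}.
\end{proof}

\appendix
\section{Appendix}
We prove Proposition \ref{prop:split}. Put $L=\pi_0\PP$, and choose a totally ordered basis $(e_i)$ of $L$.

\subsection{The Double Bar Construction}
The following computation of the homology of $K(L,2)$ is classical \cite{EM,Breen98}. Let $C$ be the unnormalized bar complex of the group $L$. Thus $C_p$ is free on the tuples in $L^p$, and
\[d(x_1,\dots,x_p)=(x_2,\dots,x_p)+\sum_{i=1}^{p-1}(-1)^i(\dots,x_i+x_{i+1},\dots)+(-1)^p(x_1,\dots,x_{p-1}).\]
The signed shuffle product $*$ makes $C$ a graded commutative dg algebra, whose homology is the exterior algebra $\Lambda L$. The cycles $(e_i)$ anticommute and have square zero. So they define a quasi-isomorphism of dg algebras $\Lambda L\to C$.

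Let $Q$ be the bar construction of the algebra $C$. It has a basis of symbols $[u_1|\dots|u_k]$, where $u_j\in L^{p_j}$ and $p_j\ge1$. Such a symbol has degree $k+\sum p_j$. In degrees at most $6$, the differential is
\begin{equation}\label{eq:diff}
\begin{aligned}
\partial[u]&=[du],\\
\partial[u|v]&=[du|v]-(-1)^p[u|dv]+(-1)^p[u*v]\qquad(u\in L^p),\\
\partial[x|y|z]&=-[x*y|z]-[x|y*z].
\end{aligned}
\end{equation}
We have $H_*(Q)=\Tor^C(\Z,\Z)=\Tor^{\Lambda L}(\Z,\Z)$. By the Koszul resolution, this is the divided power algebra on $L$ placed in degree $2$. So $H_*(Q)$ is free and vanishes in odd degrees, and $H_4(Q)$ is the kernel of $L\otimes L\to\Lambda^2L$. The universal coefficient theorem gives two facts about cochains on $Q$ with values in any abelian group $G$.
\begin{enumerate}
\item[(C4)] A 4-cocycle that vanishes on all $[e_i|e_i]$ and all $[e_i|e_j]+[e_j|e_i]$ is a coboundary.
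\item[(C5)] Every 5-cocycle is a coboundary.
\end{enumerate}

The generators of $Q$ in degrees $3$ to $6$ correspond to items of Definition \ref{def:picard}:
\begin{center}
\begin{tabular}{c|l|l}
degree & generators & items\\ \hline
3 & $[x,y]$ & $\otimes$\\
4 & $[x,y,z]$, $[x|y]$ & $\ga$, $R$\\
5 & $[x,y,z,w]$, $[x|y,z]$, $[x,y|z]$ & $\gp$, $\gh_1$, $\gh_2$\\
6 & $[x,y,z,w,t]$, $[x|y,z,w]$, $[x,y|z,w]$, $[x,y,z|w]$, $[x|y|z]$ & axioms (i)
\end{tabular}
\end{center}
In each case \eqref{eq:diff} lists the oriented boundary of the item, leaving out naturality squares. For instance,
\[\partial[x|y,z]=[x|z]-[x|y+z]+[x|y]-[x,y,z]+[y,x,z]-[y,z,x]\]
lists the six edges of the first hexagon. Likewise
\[\partial[x|y|z]=[y,x|z]-[x,y|z]+[x|z,y]-[x|y,z]\]
lists the four hexagons in the two fillings of the Yang--Baxter diagram. All these boundaries are written out term by term in the introduction of \cite{BT18}, where some generators carry the opposite orientation.

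\subsection{Proof of Proposition \ref{prop:split}}
By \eqref{eq:tower}, we may replace the underlying 2-groupoid of $\PP$, or any item of its structure, by an equivalent one and transport the later items. The result is an equivalent Picard 2-groupoid. Doing this along an automorphism of an item will be called \emph{twisting} that item.

Suppose first that $\PP$ has only one higher homotopy group $G=\pi_n(\PP,I)$, with $n=1$ or $2$. Replace $\PP$ by a skeleton. Its set of objects is $L$, and its only non-identity cells are $n$-cells, which form a group $G_x$ over each $x\in L$. We may take $\otimes$ to preserve identities, and it is then strict.

Since $\PP$ is group-like, tensoring with $x$ identifies $G$ with $G_x$. Naturality of $\ga,\gl,\gr,R$ shows that $\otimes$ is associative, unital and commutative on $n$-cells. So it is addition in $L\times G$. Thus $(\PP,\otimes,I)$ is the same as for $\Pi(L\oplus G[n])$, and only the constraints may differ. If we can twist all constraints into identities, then the inclusion $L\subset L\oplus G[n]$ gives the required section.

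\paragraph{The case $n=1$.}
Here $\ga,\gl,\gr,R$ are functions with values in $G$, and the items of level 2 are equations. The pentagon and the hexagons say that $(\ga,R)$ is a 4-cocycle on $Q$. The items $S_X$ and $S_{X,Y}$ say that it vanishes on $[x|x]$ and on $[x|y]+[y|x]$. By (C4), it is the coboundary of a 3-cochain, that is, of an automorphism of $\otimes$. After twisting $\otimes$, we have $\ga=R=0$. The unit triangle now says that $\gr_x=\gl_y$ for all $x,y$. This common value is removed by twisting $I$.

\paragraph{The case $n=2$.}
Here all 1-morphisms are identities. Hence so are $\ga,\gl,\gr,R$ and all naturality squares. A modification is just a function on objects with values in $G$, and pasting is addition.

The axioms (i) say that $(\gp,\gh_1,\gh_2)$ is a 5-cocycle on $Q$. Twisting $\ga$ and $R$ by a 4-cochain changes it by the coboundary of that cochain. So by (C5) we may assume that
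\[\gp=\gh_1=\gh_2=0.\]

Write $\sigma(x,y)=S_{x,y}$ and $s(x)=S_x$. The axioms (iii)--(v) now say that $\sigma$ is bilinear and symmetric, and that
\[\sigma(x,x)=2s(x),\qquad s(x+y)=s(x)+s(y)+\sigma(y,x).\]
Define a bilinear map $\beta\colon L\times L\to G$ by
\[\beta(e_i,e_j)=\begin{cases}\sigma(e_i,e_j)&\text{if }i<j,\\ s(e_i)&\text{if }i=j,\\ 0&\text{if }i>j.\end{cases}\]
Then $\sigma(x,y)=\beta(x,y)+\beta(y,x)$, as one checks on the basis. It follows that $s(x)-\beta(x,x)$ is additive in $x$. It vanishes on the basis, so $s(x)=\beta(x,x)$. Twisting $R$ by $\beta$ subtracts exactly these expressions from $\sigma$ and $s$. It leaves $\gh_1$ and $\gh_2$ unchanged, because $\beta$ is bilinear. So we may also assume that $\sigma=s=0$.

Since $\gp=0$, the axioms (ii) read
\[\mu(x,y+z)-\mu(x,y)=\lambda(y,z),\qquad\mu(x+y,z)-\mu(y,z)=\rho(x,y),\]
for suitable orientations of $\lambda$ and $\rho$. Taking $y=0$ gives $\mu(x,z)=\mu(x,0)+\lambda(0,z)$. Twisting $\gr$ and $\gl$ changes $\mu(x,z)$ by an arbitrary function of $x$ plus an arbitrary function of $z$, and affects only $\mu,\lambda,\rho$. So we can make $\mu=0$, and then $\lambda=\rho=0$. All constraints are now identities.

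\paragraph{The general case.}
By Lemma \ref{lem:formal}(c), the truncation $\PP\to\tau_{\le1}\PP$ is additive. The case $n=1$ gives an additive section $L\to\tau_{\le1}\PP$. By Lemma \ref{lem:formal}(a),
\[\PP'=L\times_{\tau_{\le1}\PP}\PP\]
is a Picard 2-groupoid. The homotopy fibers of $\PP'\to L$ are simply connected, so $\pi_0\PP'=L$ and $\pi_1\PP'=0$. The case $n=2$ gives an additive section $L\to\PP'$. Its composite with $\PP'\to\PP$ is the required section. \qed

\end{document}
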